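\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A converse to the Hadamard triple theorem]{Fourier bases of self-affine measures: a converse to the Hadamard triple theorem}
\author{Claude}
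\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,D}$ be the self-affine measure of an expansive matrix $M\in M_n(\Z)$ and a finite set $D\subset\Z^n$, normalized so that $\Z^n$ is the smallest $M$-invariant lattice containing $D-D$. We prove that $\mu_{M,D}$ is spectral if and only if $(M,D)$ has a Hadamard system, which is a Hadamard triple with finite memory. We assume a transversality condition that holds for every $M$ if the zero set of the mask of $D$ contains no line, and for every $D$ if the characteristic polynomial $\chi$ of $M$ is irreducible with $\gcd(\chi(0),\chi'(0))=1$. The dimension and the number of digits are arbitrary. The main step is to show that every spectrum lies in finitely many cosets of $\Z^n$. We deduce explicit criteria for a prime number of digits and for prime power determinants.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is a \emph{spectral measure} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\ip{\lambda}{x}}:\lambda\in\Lambda\}$. The set $\Lambda\subset\R^n$ is then a \emph{spectrum} of $\mu$. The notion goes back to Fuglede's work on domains \cite{F}. Jorgensen and Pedersen \cite{JP} found that a Cantor measure can be spectral, and since then a central problem has been to decide which self-affine measures are.

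Let $M\in M_n(\Z)$ be \emph{expansive}, meaning that its eigenvalues have modulus greater than one, and let $D\subset\Z^n$ have $N\ge2$ elements. Put $\phi_d(x)=M^{-1}(x+d)$. By \cite{H}, exactly one probability measure satisfies
\[
\mu_{M,D}=\frac1N\sum_{d\in D}\mu_{M,D}\circ\phi_d^{-1}.
\]
It is called a \emph{self-affine measure}. Throughout, $R=M^*$ is the transpose of $M$, the \emph{mask} of $D$ is $m(x)=\frac1N\sum_{d\in D}e^{2\pi i\ip dx}$, and $\cZ$ is the zero set of $m$, in $\R^n$ or in $\T^n=\R^n/\Z^n$ according to context.

\begin{de}
The pair $(M,D)$ is \emph{admissible} if there is a set $L\subset\Z^n$ with $\#L=N$ such that the matrix $N^{-1/2}(e^{2\pi i\ip{M^{-1}d}{l}})_{d\in D,l\in L}$ is unitary. We then call $(M,D,L)$ a \emph{Hadamard triple}.
\end{de}

The basic sufficient condition is due to {\L}aba and Wang \cite{LW} for $n=1$ and to Dutkay, Haussermann and Lai \cite{DHL} in general.

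\begin{thm}\label{DHL}
If $(M,D)$ is admissible, then $\mu_{M,D}$ is spectral.
\end{thm}

The literal converse is false \cite{FHL}, and An and Lai \cite{AL} introduced product-form Hadamard triples to account for the known examples on the line. In the plane, converses have been proved for particular digit sets. Three non-collinear digits are treated in \cite{AHT,LZWC} and the papers cited there. For non-collinear $D=\{0,\alpha,\beta,-\alpha-\beta\}$, Chen, Liu and Wang \cite{CLW} showed that $\mu_{M,D}$ is spectral exactly when $(M,D)$ is similar to an admissible pair. In these cases $\cZ$ is an explicit finite set of rational points of $\T^n$, so a spectrum containing $0$ lies in a lattice from the outset. In general $\cZ$ contains irrational points, curves and surfaces, and much less is known. Recently Wang and Tang \cite{WT} proved, for all $(M,D)$, that spectrality forces $\hat\mu_{M,D}$ to have an integer zero. This leaves the following question.

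\medskip
{\bf (Qu 1):} For general $n$ and $D$, what weakening of admissibility is both necessary and sufficient for $\mu_{M,D}$ to be spectral?
\medskip

We answer it under a transversality condition. First we normalize. Call $(M,D)$ \emph{primitive} if $0\in D$ and the vectors $M^jd$ ($j\ge0$, $d\in D$) generate $\Z^n$. Any pair becomes primitive, possibly in a lower dimension, if we translate $D$ and take coordinates in the lattice generated by these vectors. This does not affect spectrality. Let
\[
\cT=\bigcup_{k\ge0}R^{-k}\Z^n/\Z^n
\]
be the group of points of $\T^n$ that are killed by a power of $R$.

\begin{de}
The pair $(M,D)$ is \emph{transversal} if every coset of $\cT$ in $\T^n$ contains only finitely many points of $\cZ$.
\end{de}

Let $\cH_k=\cH_1^{\otimes k}$ be the $L^2$ space of the uniform probability on $D^k$, with $\cH_0=\C$. Let $\one\in\cH_1$ be the constant function, and for $\xi\in\R^n$ define $e_\xi^{(k)}\in\cH_k$ by
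\[
e_\xi^{(k)}(d_1,\dots,d_k)=e^{2\pi i\ip{\xi}{M^{-1}d_1+\dots+M^{-k}d_k}}.
\]

\begin{de}
A \emph{Hadamard system with memory} $r\ge0$ for $(M,D)$ is a finite family $\cV$ of nonzero subspaces of $\cH_r$, together with orthogonal decompositions
\begin{align}
\cH_r&=\bigoplus_{f\in F}e_f^{(r)}\cdot W_f,\label{start}\\
V\otimes\cH_1&=\bigoplus_{l\in L_V}e_l^{(r+1)}\cdot(\one\otimes V_l)\qquad\text{for each }V\in\cV.\label{step}
\end{align}
Here $F\subset\R^n$ and $L_V\subset\Z^n$ are finite, all the spaces $W_f$ and $V_l$ belong to $\cV$, and the dot is pointwise multiplication.
\end{de}

For $r=0$, equation \eqref{step} says that $(M,D,L_V)$ is a Hadamard triple. Our first main result is the following.

\begin{thm}\label{main}
Let $(M,D)$ be primitive and transversal. Then $\mu_{M,D}$ is spectral if and only if $(M,D)$ has a Hadamard system. Transversality holds in each of the following cases:
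\begin{enumerate}[(a)]
\item $\cZ\subset\R^n$ contains no straight line, and $M$ is arbitrary;
\item the characteristic polynomial $\chi$ of $M$ is irreducible over $\Q$ with $\gcd(\chi(0),\chi'(0))=1$, and $D$ is arbitrary.
\end{enumerate}
\end{thm}

Both (a) and (b) survive the passage to a primitive pair. Condition (a) is generic when $N\ge2n-1$. Indeed, if $\cZ$ contains a line of direction $w$, then no level set of $\ip w\cdot$ on $D$ is a singleton. Some forest on $D$ then has $n$ edges perpendicular to $w$, and this is a nontrivial polynomial condition on the digits. In the plane, (b) says that the eigenvalues of $M$ are not rational and that its trace and determinant are coprime.

In two situations no memory is needed, so that Theorem \ref{DHL} has an exact converse.

\begin{thm}\label{adm}
Let $(M,D)$ be primitive and transversal, and assume one of the following:
\begin{enumerate}[(i)]
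\item $N$ is a prime which is not a sum of smaller prime divisors of $\det M$ (repetitions allowed);
\item $Rz=0$ in $\T^n$ for every $z\in\cZ\cap\cT$.
\end{enumerate}
Then $\mu_{M,D}$ is spectral if and only if $(M,D)$ is admissible.
\end{thm}

Condition (i) holds for a prime $N$ whenever $\det M$ has at most one prime divisor below $N$. If $(M,D)$ is transversal and $D\ni0$ generates $\Z^n$, then case (ii) applies to $(M^k,D)$ for all large $k$.

For the next class of matrices we determine all spectral digit sets. Suppose that $|\det M|=p^a$ with $p$ prime and $p\nmid\chi'(0)$. We shall see that $\cT\cong\Z[1/p]/\Z$. Let $S$ be the set of $s\ge1$ such that $m$ vanishes at the elements of order $p^s$ in $\cT$.

\begin{thm}\label{pp}
Let $(M,D)$ be primitive, with $|\det M|=p^a$ and $p\nmid\chi'(0)$. Then $\mu_{M,D}$ is spectral if and only if $N=p^{\#S}$ and the elements of $S$ are distinct modulo $a$.
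\end{thm}

These results rest on two theorems. The first describes an arbitrary spectrum. Write $\hat\mu_k(\xi)=\prod_{j=1}^km(R^{-j}\xi)$.

\begin{thm}\label{struct}
Let $(M,D)$ be primitive and transversal, and let $\Lambda$ be a spectrum of $\mu_{M,D}$. Then $\Lambda$ meets only finitely many cosets of $\Z^n$. Moreover, there is an integer $r$ such that for all $k\ge0$ and $\lambda,\gamma\in\Lambda$,
\begin{equation}\label{delay}
\lambda-\gamma\notin R^k\Z^n\quad\Longrightarrow\quad\hat\mu_{k+r}(\lambda-\gamma)=0.
\end{equation}
\end{thm}

\begin{thm}\label{suff}
If a primitive transversal pair $(M,D)$ has a Hadamard system, then $\mu_{M,D}$ is spectral.
\end{thm}

Most of the work is in Theorem \ref{struct}. We view the exponentials as a basis of product vectors in an infinite tensor product, and study pairs of frequencies that are orthogonal in the $j$-th factor only. Parseval's identity gives an exchange inequality between such pairs for different $j$ (Lemma \ref{exch}). Combined with finiteness theorems for unit equations, it shows that for large $j$ such a pair usually differs by an integer vector. A counting argument and Kummer theory then show that there are finitely many cosets.

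Splitting a spectrum into cosets is a familiar device; see \cite{CLW} and, on the line, \cite{Lu}. Equation \eqref{step} is a graph-directed form of the Cuntz relations satisfied by a Hadamard triple. The proof of Theorem \ref{suff} adapts the use of the periodic zero set in \cite{DHL}.

Section 2 sets up the tensor product and collects arithmetic facts about $\cZ$. Section 3 proves Theorems \ref{struct} and \ref{suff}. Section 4 proves Theorems \ref{main}--\ref{pp} and closes with examples and an open question.

\section{Preliminaries}

From now on $(M,D)$ is primitive and $\mu=\mu_{M,D}$. Give $D^{\mathbb N}$ the uniform product measure and put $\cH=L^2(D^{\mathbb N})$. The measure $\mu$ is the law of $x=\sum_{j\ge1}M^{-j}d_j$, so we regard $L^2(\mu)$ as a closed subspace of $\cH$. For $y\in\T^n$ let $v(y)\in\cH_1$ be the function $d\mapsto e^{2\pi i\ip dy}$. Then $\ip{v(y)}{v(y')}=m(y-y')$, and the exponential $e_\xi=e^{2\pi i\ip\xi x}$ satisfies
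\[
e_\xi=\bigotimes_{j\ge1}v(R^{-j}\xi),\qquad \ip{e_\xi}{e_\eta}=\hat\mu(\xi-\eta)=\prod_{j\ge1}m(R^{-j}(\xi-\eta)).
\]
The factors of the last product tend to $1$ exponentially fast, so it vanishes only if a factor does.

The next lemma is a form of the no-overlap theorem of Deng and Chen \cite{DC}. We include a proof.

\begin{lemma}\label{full}
If $\mu$ is spectral, then $L^2(\mu)=\cH$.
\end{lemma}

\begin{proof}
For $w\in D^k$ let $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_k}$, and let $f_w$ be the density of $N^{-k}\mu\circ\phi_w^{-1}$ with respect to $\mu$. For bounded $g$, the moduli of the Fourier coefficients of $(g\circ\phi_w^{-1})f_w$ do not depend on $w\in D^k$. By Parseval's identity, neither does its squared norm $N^{-k}\int|g|^2(f_w\circ\phi_w)\,d\mu$. Hence $F_k=f_w\circ\phi_w$ is independent of $w$, and it is positive almost everywhere.

The identity $f_{dw}=f_d\cdot(f_w\circ\phi_d^{-1})$ gives $F_1\circ\phi_w=F_{k+1}/F_k$. So $F_1$ does not depend on the first $k$ digits, for any $k$, and it is a constant $c$ by the zero--one law. Thus each $f_d$ takes only the values $0$ and $c$. Take a linear functional with a unique maximum on $M^{-1}D$, attained at $M^{-1}d$. Near its maximum on the support of $\mu$ we have $f_d=1$, so $c=1$. Since $f_d(x)$ is the conditional probability of $d_1=d$ given $x$, the first digit is almost surely a function of $x$. By iteration, so are all the digits.
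\end{proof}

\begin{lemma}\label{bump}
If $\xi\notin\Z^n$, then any $n$ consecutive positive integers include a $j$ with $v(R^{-j}\xi)\ne\one$. Such a vector is not a multiple of $\one$.
\end{lemma}

\begin{proof}
If $v(R^{-j}\xi)=\one$ for $i-n<j\le i$, then $\ip{M^td}{R^{-i}\xi}\in\Z$ for $0\le t<n$ and $d\in D$. By primitivity and the Cayley--Hamilton theorem, $R^{-i}\xi\in\Z^n$, so $\xi\in\Z^n$. The last assertion holds because $0\in D$.
\end{proof}

We use two results from number theory. The rank of an abelian group $\Gamma$ is $\dim_\Q(\Gamma\otimes\Q)$.

\begin{thm}[Evertse, Schlickewei and Schmidt \cite{ESS}]\label{ESS}
Let $\Gamma$ be a subgroup of $(\C^*)^k$ of finite rank $\rho$, and let $a_1,\dots,a_k\in\C^*$. The number of $x\in\Gamma$ such that $\sum a_ix_i=1$ and no nonempty subsum vanishes is bounded in terms of $k$ and $\rho$ alone.
\end{thm}

\begin{thm}[Schmidt \cite{S}]\label{Sch}
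For every $t$ there is a number $c(t)$ such that a complex linear recurrence sequence $(b_j)_{j\in\Z}$ of order at most $t$ with more than $c(t)$ zeros vanishes on a two-sided infinite arithmetic progression.
\end{thm}

For a partition $\cP$ of a finite set $A\subset\Z^k$, put
\[
G_\cP=\{y\in\T^k:\ip{a-a'}{y}\in\Z\text{ whenever }a,a'\text{ lie in the same block}\}.
\]
The following is a standard uniform version of a theorem of Laurent \cite{La}.

\begin{lemma}\label{cosets}
Let $P(y)=\sum_{a\in A}c_ae^{2\pi i\ip ay}$ with all $c_a\ne0$, and let $\Gamma\subset\T^k$ be a subgroup of rank at most $\rho$. The zeros of $P$ in any coset of $\Gamma$ are covered by at most $c(\#A,\rho)$ sets $y+G_\cP$, where $y$ is one of these zeros, $\cP$ has no singleton block, and $P$ vanishes on $y+G_\cP$.
\end{lemma}

\begin{proof}
For each zero, split the sum into minimal vanishing subsums, which gives a partition $\cP$. By Theorem \ref{ESS}, there are boundedly many possibilities for the ratios of the terms within the blocks. Two zeros with the same partition and the same ratios differ by an element of $G_\cP$. Translation by $G_\cP$ multiplies each subsum by a constant.
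\end{proof}

For a partition $\cP$ of $D$, call $G=G_\cP$ \emph{active} if some coset of $G$ lies in $\cZ$. There are finitely many active groups. Let $W_G\subset\R^n$ be the orthogonal complement of the differences defining $G$. If $(M,D)$ is transversal and $G$ is active, then $G\cap\cT$ is finite. It follows that
\begin{equation}\label{escape}
\#\{j\ge1:R^{-j}y\in W_G\}<\infty\qquad\text{for all }y\in\R^n\setminus\{0\}.
\end{equation}
Indeed, otherwise the rational subspace $\bigcap_{j\in I}R^jW_G$ is nonzero for an infinite set $I$. It contains an integer vector $y'\neq0$, and the points $R^{-j}y'\to0$, $j\in I$, give infinitely many elements of $G\cap\cT$.

\begin{pro}\label{dio}
Let $(M,D)$ be transversal. There are positive integers $K,Q,r_0$ with the following properties.
\begin{enumerate}[(i)]
\item Each coset of $\cT$ contains at most $K$ points of $\cZ$, and $R^{r_0}z=0$ for all $z\in\cZ\cap\cT$.
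\item If $z\in\cZ$, $q\in\mathbb N$ and $qz\in\cT$, then $Qqz=0$ in $\T^n$.
\item If $\gamma\in\R^n$ and $R^{-j}(\gamma+\Z^n)$ meets $\cZ$ for more than $K$ values of $j\in\{1,\dots,J\}$, then $q\gamma\in\Z^n$ for some integer $1\le q\le K^J$.
\item If $E\subset\R^n$ has $K+1$ elements, then $\cZ$ contains a translate of $R^{-j}E$ for only finitely many $j\ge1$.
\end{enumerate}
\end{pro}

\begin{proof}
Each statement stays true when $K$ increases, so we treat them separately.

(i) Apply Lemma \ref{cosets} with $\Gamma=\cT$, and use that $G\cap\cT$ is finite for active $G$.

(ii) By Lemma \ref{cosets}, the torsion points of $\cZ$ lie in finitely many sets $y+G$ with $y$ torsion and $G$ active. Let $Q_1$ kill these points $y$ and let $Q_2$ kill the groups $G\cap\cT$. Then $Q_1qz\in G\cap\cT$ for some $G$, so $Q=Q_1Q_2$ works.

(iii) The zeros in question lie in $(\Q[R]\gamma+\Q^n)/\Z^n$, which has rank at most $n$. If $K$ is large, Lemma \ref{cosets} gives a set $I\subset\{1,\dots,J\}$ with $\#I>c(n+1)$ and zeros $z_j\in R^{-j}(\gamma+\Z^n)$, $j\in I$, in a single coset of an active group $G$. Let $u_1,\dots,u_t$ be the differences defining $G$, fix $j'\in I$, and put $\Delta=|\det M|$. The integer vectors
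\begin{equation}\label{vectors}
\Delta^J(M^{-j}-M^{-j'})u_i\qquad(j\in I,\ 1\le i\le t)
\end{equation}
have integer inner product with $\gamma$ and have length $O(\Delta^J)$. By Cramer's rule it suffices to show that they span $\R^n$.

Suppose that $y\in\Q^n\setminus\{0\}$ is orthogonal to them. Choose real numbers $\theta_i$ that are linearly independent over $\Q$. The sequence $b_j=\sum_i\theta_i\ip{u_i}{R^{-j}y-R^{-j'}y}$ is a linear recurrence of order at most $n+1$ and vanishes on $I$. By Theorem \ref{Sch}, there are infinitely many $j>0$ with $R^{-j}y-R^{-j'}y\in W_G$. Letting $j\to\infty$ gives $R^{-j'}y\in W_G$. Hence $R^{-j}y\in W_G$ for all these $j$, contrary to \eqref{escape}.

(iv) Suppose that there are infinitely many such $j$, and put $y_j=(R^{-j}\lambda)_{\lambda\in E}\in(\R^n)^E$. Let $Y$ be a rational subspace of least dimension containing infinitely many of these $y_j$, and discard the other $j$. Let $\bar Y$ be the image of $Y$ in $(\T^n)^E$, which is a torus. By the Tarski--Seidenberg theorem, the set
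\[
X=\{y\in\bar Y:\text{there is }z\in\T^n\text{ with }z+y(\lambda)\in\cZ\text{ for all }\lambda\in E\}
\]
is semialgebraic in the sines and cosines of the coordinates.

If $X$ had empty interior, a nonzero trigonometric polynomial on $\bar Y$ would vanish on it. The $y_j$ lie in $X$ and generate a group of rank at most $n$. By Lemma \ref{cosets}, a nontrivial character of $\bar Y$ would be constant on infinitely many of them. Since $y_j\to0$, the corresponding rational linear form on $Y$ would vanish at infinitely many $y_j$, contrary to the choice of $Y$. So $X$ has nonempty interior.

Let $y\in X$ be a torsion point. The zeros $z+y(\lambda)$ lie in one coset of $\Q^n/\Z^n$. If $K$ is large, Lemma \ref{cosets} gives $\lambda\ne\lambda'$ in $E$ and an active $G$ with $y(\lambda)-y(\lambda')\in G$. These conditions define finitely many closed subgroups of $\bar Y$, and they cover the interior of $X$ because torsion points are dense. One of them has an interior point, and so equals $\bar Y$. Then $R^{-j}(\lambda-\lambda')\in W_G$ for infinitely many $j$, contrary to \eqref{escape}.
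\end{proof}

\section{Proofs of Theorems \ref{struct} and \ref{suff}}

In this section $(M,D)$ is primitive and transversal, and $K,Q,r_0$ are as in Proposition \ref{dio}. We begin with Theorem \ref{struct}. Fix a spectrum $\Lambda$. By Lemma \ref{full}, $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $\cH$. For $j\ge1$ and $\lambda\in\Lambda$ put
\[
w_j(\xi)=\prod_{k\ge1,\ k\ne j}|m(R^{-k}\xi)|^2,\qquad
\cN_j(\lambda)=\{\gamma\in\Lambda\setminus\{\lambda\}:w_j(\gamma-\lambda)>0\}.
\]
We call the elements of $\cN_j(\lambda)$ the \emph{$j$-neighbours} of $\lambda$. They are the $\gamma\in\Lambda$ for which $m(R^{-k}(\gamma-\lambda))$ vanishes for $k=j$ and for no other $k$. Three facts are immediate.
\begin{enumerate}[(N1)]
\item If we change the $j$-th factor of $e_\lambda$, the new vector lies in the closed span of $e_\lambda$ and the $e_\gamma$, $\gamma\in\cN_j(\lambda)$.
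\item If $j<j'$, a $j$-neighbour and a $j'$-neighbour of $\lambda$ are incongruent modulo $R^j\Z^n$.
\item If $\gamma\in\cN_j(\lambda)$ and $\gamma-\lambda\in\Z^n$, then $\gamma-\lambda\in R^{j-r_0}\Z^n$.
\end{enumerate}

Translates of spectra are spectra, so in the next three lemmas we may take $\lambda=0$ in the proofs. For $g\in\cH_1$ with $g\perp\one$, let $g[j]\in\cH$ be the function $g(d_j)$. It lies in the closed span of the $e_\gamma$, $\gamma\in\cN_j(0)$. If $g_1,\dots,g_{N-1}$ is an orthonormal basis of $\one^\perp$, then
\begin{equation}\label{weights}
\sum_{t}|\ip{g_t[j]}{e_\gamma}|^2=w_j(\gamma)\quad(\gamma\in\cN_j(0)),\qquad\text{so}\qquad\sum_{\gamma\in\cN_j(0)}w_j(\gamma)=N-1.
\end{equation}

\begin{lemma}\label{exch}
Let $i\ne j$ and $E\subset\cN_j(\lambda)$. Let $B$ be the set of $\gamma\in\cN_i(\lambda)$ such that $v(R^{-j}(\gamma-\lambda))\ne\one$ and $\cN_i(\gamma)\cap E=\emptyset$. Then
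\[
\sum_{\gamma\in B}w_i(\gamma-\lambda)\le N^2\sum_{\lambda'\in\cN_j(\lambda)\setminus E}w_j(\lambda'-\lambda).
\]
In particular, if $\gamma\in\cN_i(\lambda)$ and $v(R^{-j}(\gamma-\lambda))\ne\one$, then $\cN_i(\gamma)\cap\cN_j(\lambda)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\psi_{\gamma,g}$ be obtained from $e_\gamma$ by replacing the $i$-th factor with $\one$ and the $j$-th factor with $g$. For $\gamma\in B$, let $g$ be the normalized component of $v(R^{-j}\gamma)$ orthogonal to $\one$.

We claim that $\psi_{\gamma,g}\perp e_{\lambda'}$ for $\lambda'\in E$. We have $\lambda'\ne\gamma$ and $\lambda'\notin\cN_i(\gamma)$, so $e_\gamma$ and $e_{\lambda'}$ are orthogonal in some factor $k\ne i$. If $k\ne j$, the claim is clear. If $k=j$, then $v(R^{-j}\lambda')$ is orthogonal to both $v(R^{-j}\gamma)$ and $\one$, and hence to $g$.

Let $P$ be the projection onto the closed span of the $e_{\lambda'}$ with $\lambda'\in\cN_j(0)\setminus E$. By the claim and the Cauchy--Schwarz inequality,
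\begin{equation}\label{CS}
w_i(\gamma)\le|\ip{\psi_{\gamma,g}}{g[j]}|^2=|\ip{\psi_{\gamma,g}}{Pg[j]}|^2\le\sum_{s,t}|\ip{\psi_{\gamma,g_s}}{Pg_t[j]}|^2.
\end{equation}
Let $b_\gamma$ be $e_\gamma$ with the factors $i$ and $j$ deleted. If $h'$ is a function of the remaining digits, Parseval's identity, summed over an orthonormal basis of the two deleted factors, gives $\sum_{\gamma\in\Lambda}|\ip{b_\gamma}{h'}|^2=N^2\|h'\|^2$. Therefore
\[
\sum_{\gamma\in\Lambda}\sum_s|\ip{\psi_{\gamma,g_s}}{h}|^2\le N^2\|h\|^2\qquad(h\in\cH).
\]
Summing \eqref{CS} over $B$ gives the bound $N^2\sum_t\|Pg_t[j]\|^2$, which by \eqref{weights} is the one stated. For the last assertion take $E=\cN_j(0)$.
\end{proof}

\begin{lemma}\label{asym}
For each $\lambda\in\Lambda$, the sum $\varepsilon_i$ of $w_i(\gamma-\lambda)$ over $\gamma\in\cN_i(\lambda)\setminus(\lambda+\Z^n)$ tends to $0$ as $i\to\infty$. Consequently $\Lambda\cap(\lambda+R^h\Z^n)$ is infinite for every $h$.
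\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $J=n(K+1)$. For $j\le J$ choose a finite set $E_j\subset\cN_j(0)$ whose complement in $\cN_j(0)$ has $w_j$-weight less than $\varepsilon$. These sets are disjoint. By Proposition \ref{dio}(iv), for all large $i>J$ no point of $\Lambda$ has $K+1$ of its $i$-neighbours in $\bigcup_jE_j$.

If $\gamma\in\cN_i(0)\setminus\Z^n$, Lemma \ref{bump} gives $K+1$ indices $j\le J$ with $v(R^{-j}\gamma)\ne\one$. For one of them $\cN_i(\gamma)\cap E_j=\emptyset$. Lemma \ref{exch} now gives $\varepsilon_i\le JN^2\varepsilon$. The last assertion follows from \eqref{weights}, (N2) and (N3).
\end{proof}

Define the \emph{level} $\ell(\xi)=\min\{j\ge1:m(R^{-j}\xi)=0\}$, with $\min\emptyset=\infty$. It is finite for nonzero $\xi\in\Lambda-\Lambda$.

\begin{lemma}\label{surv}
For each $\lambda\in\Lambda$, the following holds for all large $j$. If $\gamma\in\R^n$ satisfies $\ell(\gamma-\lambda)>j$ and $v(R^{-j}(\gamma-\lambda))\ne\one$, then $\ell(\gamma-\lambda')>j$ for some $\lambda'\in\cN_j(\lambda)\cap(\lambda+\Z^n)$.
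\end{lemma}

\begin{proof}
Let $j\ge r_0$. By (N3), the vectors $e_{\lambda'}^{(j)}$ with $\lambda'\in\cN_j(0)\cap\Z^n$ span a space $\one^{\otimes(j-r_0)}\otimes Y_j$, where $Y_j$ is spanned by some of the finitely many vectors $e_\kappa^{(r_0)}$, $\kappa\in\Z^n$. For each unit vector $g\perp\one$, \eqref{weights} shows that the distance from $\one^{\otimes(r_0-1)}\otimes g$ to $Y_j$ is at most $\sqrt{\varepsilon_j}$. There are only finitely many possible spaces $Y_j$. So for large $j$ all these distances are zero.

The hypotheses on $\gamma$ imply that $e_\gamma^{(j)}$ is not orthogonal to $\one^{\otimes(j-1)}\otimes g$ for some $g\perp\one$. Hence it is not orthogonal to one of the $e_{\lambda'}^{(j)}$.
\end{proof}

\begin{pro}\label{local}
Let $\lambda,\gamma_1,\gamma_2,\ldots\in\Lambda$ be pairwise incongruent modulo $\Z^n$. Then the sequence $\ell(\gamma_t-\lambda)$ is bounded.
\end{pro}

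\begin{proof}
Suppose not. We may assume that $\lambda=0$ and $\ell(\gamma_t)\to\infty$. Put $C=\Lambda\cap\Z^n$. After passing to a subsequence, $\ell(\gamma_t-\kappa)$ converges in $\mathbb N\cup\{\infty\}$ for every $\kappa\in C$.

{\bf Step 1.} \emph{The limit is $\infty$ for infinitely many $\kappa\in C$.}

If there were more than $K$ distinct finite limits, Proposition \ref{dio}(iii) would make the $\gamma_t$ rational with bounded denominators for large $t$. This is impossible, since they are incongruent. So all finite limits are at most some $h$. For $\kappa\in C\cap R^h\Z^n$ we have $\ell(\gamma_t-\kappa)>h$ as soon as $\ell(\gamma_t)>h$, so the limit is $\infty$. By Lemma \ref{asym} there are infinitely many such $\kappa$.

Fix an integer $c\ge1+n\log_2(QK)$, put $s=K^2+2nKc$, and choose distinct $\kappa_1,\dots,\kappa_s\in C$ with infinite limit. Choose $j_1\ge r_0$ so that they are incongruent modulo $R^{j_1-r_0}\Z^n$ and Lemma \ref{surv} applies to each of them for $j\ge j_1$. Let $\gamma=\gamma_t$ with $t$ large. Order the $\kappa_a$ so that $\ell(\gamma-\kappa_a)$ is nondecreasing, and put $J=\ell(\gamma-\kappa_{K^2+1})$. Then $J\to\infty$ with $t$.

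{\bf Step 2.} \emph{All $\kappa\in C$ with $\ell(\gamma-\kappa)\ge cJ$ are congruent modulo $R^J\Z^n$.}

For large $t$, all the levels $\ell(\gamma-\kappa_a)$ exceed $j_1$, so by Proposition \ref{dio}(i) each value occurs at most $K$ times. Hence more than $K$ distinct values are at most $J$, and $q\gamma\in\Z^n$ for some $q\le K^J$. If $\kappa$ and $\kappa'$ are as in the claim, Proposition \ref{dio}(ii) gives $Qq(\kappa-\kappa')\in R^{cJ}\Z^n$. Now $\{z\in\cT:Qqz=0\}$ is a group of order at most $(Qq)^n\le2^{(c-1)J}$ on which $R$ is nilpotent. It is therefore killed by $R^{(c-1)J}$. Applying this to $R^{-cJ}(\kappa-\kappa')$ proves the claim.

{\bf Step 3.} \emph{Counting.}

Consider the pairs $(a,j)$ with $a>K^2$, $j_1\le j<J$ and $v(R^{-j}(\gamma-\kappa_a))\ne\one$. By Lemma \ref{bump}, there are at least $2nKc\lfloor(J-j_1)/n\rfloor$ of them. For each, Lemma \ref{surv} gives $\kappa_{a,j}\in\cN_j(\kappa_a)\cap C$ with $\ell(\gamma-\kappa_{a,j})>j$.

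For distinct pairs, $\kappa_{a,j}$ and $\kappa_{a',j'}$ are incongruent modulo $R^{\min(j,j')}\Z^n$. This follows from (N2) if $a=a'$, and from (N3) and the choice of $j_1$ otherwise. By Proposition \ref{dio}(i), each value of $\ell(\gamma-\kappa_{a,j})$ thus occurs for at most $K$ pairs. By Step 2, at most one pair has a value $\ge cJ$. Hence
\[
2nKc\lfloor(J-j_1)/n\rfloor\le KcJ+1,
\]
which is false for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
Suppose that $\gamma_1,\gamma_2,\ldots\in\Lambda$ are pairwise incongruent modulo $\Z^n$. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. By Proposition \ref{local}, for each $s$ there is an integer $j_s$ such that $\ell(\gamma_t-\gamma_s)=j_s$ for $\omega$-almost all $t$. The $j_s$ are unbounded. Otherwise they would take one value $j$ for $\omega$-almost all $s$, and we could choose inductively $N+1$ indices for which the unit vectors $v(R^{-j}\gamma_s)\in\cH_1$ are orthogonal.

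We work in the field $\C^{\mathbb N}/\omega$, which contains $\C$ as the constant sequences. For $u\in\bigcup_jM^{-j}\Z^n$ let $X^u$ be the class of $(e^{2\pi i\ip u{\gamma_t}})_t$. Put
\[
\mathbb K_j=\C(X^u:u\in M^{-j}\Z^n).
\]
These fields increase with $j$, and $\mathbb K_0\ne\C$ because the $\gamma_t$ are incongruent. The extension $\mathbb K_j/\mathbb K_0$ is generated by finitely many radicals, so it is finite and Galois. Each of its automorphisms has the form $X^u\mapsto e^{2\pi i\ip u\kappa}X^u$ for a unique $\kappa\in\Z^n/R^j\Z^n$. For $j=j_s$ we have
\[
\sum_{d\in D}e^{-2\pi i\ip{M^{-j}d}{\gamma_s}}X^{M^{-j}d}=0.
\]
Applying an automorphism gives $m(R^{-j}(\gamma_t-\gamma_s+\kappa))=0$ for $\omega$-almost all $t$. By Proposition \ref{dio}(i), $[\mathbb K_j:\mathbb K_0]\le K$.

Since the $j_s$ are unbounded, $\mathbb K=\bigcup_j\mathbb K_j$ is finitely generated over $\C$. Some $X^{u_0}$ is transcendental over $\C$, so there is a discrete valuation $\nu:\mathbb K^*\to\Z$ with $\nu(X^{u_0})\ne0$. The homomorphism $u\mapsto\nu(X^u)$ equals $\ip uy$ for some $y\ne0$, and $R^{-j}y\in\Z^n$ for every $j$. This is impossible because $R$ is expansive. Hence $\Lambda$ meets only finitely many cosets of $\Z^n$, say $t_0$.

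Next let $\gamma\in\cN_i(\lambda)$ with $\gamma-\lambda\notin\Z^n$. By Lemmas \ref{bump} and \ref{exch}, for at least $\lfloor(i-1)/n\rfloor$ indices $j<i$ there is a point $\lambda_j\in\cN_i(\gamma)\cap\cN_j(\lambda)$. By (N2) the zeros $R^{-i}(\gamma-\lambda_j)$ are distinct in $\T^n$, and they lie in at most $t_0$ cosets of $\cT$. So
\begin{equation}\label{bound}
\lfloor(i-1)/n\rfloor\le\min\{Kt_0,\ \#(\cZ/\Z^n)\}.
\end{equation}
Choose $r\ge r_0$ so that \eqref{bound} fails for all $i>r$. By (N1), the closed span of the basis vectors with frequency in a given coset of $\Z^n$ is invariant under every operator acting on a single factor $i>r$.

Let $\lambda,\gamma\in\Lambda$ with $\lambda-\gamma\notin\Z^n$. Replace the factors $r+1,\dots,h$ of $e_\lambda$ by those of $e_\gamma$. The result is still orthogonal to $e_\gamma$, and for large $h$ this forces $\hat\mu_r(\lambda-\gamma)=0$. Finally, let $\lambda-\gamma\in\Z^n\setminus R^k\Z^n$ and $j=\ell(\lambda-\gamma)$. Then $\lambda-\gamma\in R^{j-r_0}\Z^n$ by Proposition \ref{dio}(i), so $j<k+r_0$. This proves \eqref{delay}.
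\end{proof}

We turn to Theorem \ref{suff}. We no longer assume that $\mu$ is spectral, and we fix a Hadamard system with memory $r$. Let $U$ be the isometry of $\cH$ given by $(Uh)(d_1,d_2,\dots)=h(d_2,d_3,\dots)$. Then $U(e_\kappa h)=e_{R\kappa}Uh$ for $\kappa\in\Z^n$. For $V\in\cV$, let $\bar V\subset\cH$ be the tensor product of $V$ with the $L^2$ space of the digits after the $r$-th. Equations \eqref{start} and \eqref{step} give
\begin{equation}\label{CK}
\cH=\bigoplus_{f\in F}e_f\bar W_f,\qquad\bar V=\bigoplus_{l\in L_V}e_lU\bar V_l .
\end{equation}
A \emph{cell of depth $k$} is a space $X=e_\lambda U^k\bar V$ with $\lambda\in\R^n$ and $V\in\cV$. It is the orthogonal sum of its \emph{children} $e_{\lambda+R^kl}U^{k+1}\bar V_l$, $l\in L_V$. Let $P_X$ be the projection onto $X$, and put $\beta_V(\xi)=\|P_{\bar V}e_\xi\|$. The function $\beta_V$ is continuous and $R^r\Z^n$-periodic, and
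\begin{equation}\label{proj}
\|P_Xe_\xi\|=|\hat\mu_k(\xi-\lambda)|\,\beta_V(R^{-k}(\xi-\lambda)).
\end{equation}
Let $A_V$ be the union of the cosets $l_0+Rl_1+\dots+R^{r-1}l_{r-1}+R^r\Z^n$ over all paths $l_0\in L_V$, $l_1\in L_{V_{l_0}}$, and so on.

\begin{lemma}\label{split}
If $\lambda\in A_V$, then $\bar V$ is the orthogonal sum of $\C e_\lambda$ and countably many cells.
\end{lemma}

\begin{proof}
Extend the path of $\lambda$ by one step and write $\lambda=l_0+\dots+R^rl_r+R^r\kappa$ with $\kappa\in\Z^n$. Since $e_{R^r\kappa}\bar V=\bar V$, we have $\bar V=\bigoplus_le_{l+R^r\kappa}U\bar V_l$. Also $\lambda=(l_0+R^r\kappa)+R\lambda'$ with $\lambda'\in A_{V_{l_0}}$.

Repeat this with $(V_{l_0},\lambda')$ in place of $(V,\lambda)$. We obtain cells $\bar V=X_0\supset X_1\supset\cdots$ such that $X_k$ has depth $k$, $X_k\subset e_\lambda U^k\cH$, and $X_k\ominus X_{k+1}$ is a finite orthogonal sum of cells. By the zero--one law, $\bigcap_kX_k\subset\C e_\lambda$. On the other hand, $X_k\supset X_{k+r}$ contains a nonzero vector $e_\lambda^{(k+r)}\otimes h$. As $X_k$ places no condition on the factors after the $(k+r)$-th, it contains $e_\lambda$.
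\end{proof}

\begin{lemma}\label{pos}
For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $\beta_V(\xi)\ge\varepsilon$, some $\lambda\in A_V$ satisfies $|\hat\mu(\xi-\lambda)|\ge\delta$.
\end{lemma}

\begin{proof}
Let $\cZ_0\subset\T^n$ be the set of $\eta$ such that $\hat\mu$ vanishes on all of $\eta+\Z^n$. We first show that $\beta_V(\eta)=0$ whenever $\eta$ lies over $\cZ_0$. Suppose that $\beta_V(\eta)>0$.

The backward orbit $O=\{z\in\T^n:R^jz=\eta\text{ for some }j\ge0\}$ meets $\cZ$ in a finite set. Indeed, if only finitely many $j$ contribute, this is Proposition \ref{dio}(i). Otherwise $\eta$ is rational by (iii), and (ii) applies. Since $R^{-j}[0,1]^n$ misses $\cZ$ for large $j$, we have $\cZ_0\subset\bigcup_{j=1}^JR^j\cZ$ in $\T^n$ for some $J$. So $O\cap\cZ_0$ is finite as well.

Call a descendant $X=e_\lambda U^k\bar W$ of $\bar V$ \emph{live} if $P_Xe_\eta\ne0$, and attach to it the point $\eta_X=R^{-k}(\eta-\lambda)\in O$. For a live cell, $\hat\mu_k(\eta-\lambda)\ne0$. The identity
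\begin{equation}\label{factor}
\hat\mu(\xi+R^k\kappa)=\hat\mu_k(\xi)\,\hat\mu(R^{-k}\xi+\kappa)\qquad(\kappa\in\Z^n)
\end{equation}
then shows that $\eta_X\in\cZ_0$. Every live cell has a live child, and $R$ maps the point of a child to the point of its parent. As $O\cap\cZ_0$ is finite, the points of all live cells are periodic under $R$.

A periodic point has only one periodic preimage. So all live cells of depth $k$ have the same point $\eta_k$, and they lie in a single space $e_\lambda U^k\cH$. Therefore $0<\beta_V(\eta)\le\prod_{j=1}^k|m(\eta_j)|$ for all $k$, which forces $|m|=1$ on the cycle of $\eta$. Hence $\ip{M^jd}\eta\in\Z$ for all $j\ge0$ and $d\in D$, and $\eta\in\Z^n$ by primitivity. This contradicts $\hat\mu(0)=1$.

Now let $\beta_V(\xi)>0$. Some descendant $e_\lambda U^r\bar W$ of $\bar V$ of depth $r$ is not orthogonal to $e_\xi$. By \eqref{proj} and what we have just shown, $\hat\mu_r(\xi-\lambda)\ne0$ and $R^{-r}(\xi-\lambda)\notin\cZ_0$. By \eqref{factor}, $\hat\mu(\xi-\lambda')\ne0$ for some $\lambda'\in\lambda+R^r\Z^n\subset A_V$. The lemma follows from the continuity of $\hat\mu$ and the compactness of $\{\beta_V\ge\varepsilon\}$ modulo $R^r\Z^n$.
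\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By a \emph{stage} we mean an orthogonal decomposition of $\cH$ into finitely many lines $\C e_\lambda$ and countably many cells. Equation \eqref{CK} provides a first stage. The \emph{defect} of a stage at $\xi$ is $\rho=\sum_X\|P_Xe_\xi\|^2$, summed over its cells. Fix $\xi$ and $\varepsilon>0$, take $\delta$ from Lemma \ref{pos}, and suppose that $\rho\ge4N^r\varepsilon^2$.

Choose finitely many cells carrying at least $3\rho/4$, and subdivide them into cells $X_i=e_{\lambda_i}U^k\bar V_i$ of a common depth $k$. If $g$ runs over an orthonormal basis of $\cH_r$, then
\[
\sum_i|\hat\mu_k(\xi-\lambda_i)|^2\dim V_i=\sum_g\sum_i\|P_{X_i}(e_\xi^{(k)}\otimes g)\|^2\le N^r.
\]
By \eqref{proj}, the cells with $\beta_{V_i}(R^{-k}(\xi-\lambda_i))<\varepsilon$ carry at most $N^r\varepsilon^2\le\rho/4$. In each of the others, Lemmas \ref{split} and \ref{pos} let us split off a line $\C e_\lambda$, with $\lambda\in\lambda_i+R^kA_{V_i}$, such that $|\ip{e_\xi}{e_\lambda}|\ge\delta\|P_{X_i}e_\xi\|$. The new stage keeps all the old lines and has defect at most $(1-\delta^2/2)\rho$ at $\xi$. After finitely many repetitions, the defect at $\xi$ is less than $4N^r\varepsilon^2$.

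Do this in turn for all pairs $(\xi,\varepsilon)$ with $\xi\in\Q^n$ and $1/\varepsilon\in\mathbb N$. The exponentials obtained are orthonormal, and their closed span contains $e_\xi$ for every $\xi\in\Q^n$. They therefore form an orthonormal basis of $L^2(\mu)$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{adm} and \ref{pp}}

If $\Lambda$ is a spectrum, Lemma \ref{full} shows that
\begin{equation}\label{span}
\{e_\lambda^{(k)}:\lambda\in\Lambda\}\text{ spans }\cH_k\text{ for every }k.
\end{equation}
In particular, $\Lambda$ meets at least $N^k$ cosets of $R^k\Z^n$. The next lemma does not require $\Lambda$ to be a spectrum.

\begin{lemma}\label{extract}
Suppose that $\Lambda\subset\R^n$ meets finitely many cosets of $\Z^n$ and satisfies \eqref{delay} and \eqref{span}. Then $(M,D)$ has a Hadamard system with memory $r$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$ and $k\ge0$, let $V(\lambda,k)$ be the span of the $e_\kappa^{(r)}$ with $\kappa\in\Z^n$ and $\lambda+R^k\kappa\in\Lambda$. These spaces form a finite family $\cV$, since $e_\kappa^{(r)}$ depends only on $\kappa$ modulo $R^r\Z^n$. The vectors $e_\gamma^{(k+r)}$ with $\gamma\in\Lambda\cap(\lambda+R^k\Z^n)$ span
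\[
Y(\lambda,k)=e_\lambda^{(k+r)}\cdot(\one^{\otimes k}\otimes V(\lambda,k)).
\]
By \eqref{delay} and \eqref{span}, $\cH_{k+r}$ is the orthogonal sum of the $Y(\lambda,k)$ over representatives $\lambda$ of $\Lambda$ modulo $R^k\Z^n$. For $k=0$ this is \eqref{start}.

If $\lambda'\in\Lambda\cap(\lambda+R^k\Z^n)$, then $Y(\lambda',k+1)\subset Y(\lambda,k)\otimes\cH_1$. Comparing the two resulting decompositions of $\cH_{k+r+1}$, we get
\[
Y(\lambda,k)\otimes\cH_1=\bigoplus_{\lambda'}Y(\lambda',k+1),
\]
where $\lambda'=\lambda+R^kl$ runs over representatives of $\Lambda\cap(\lambda+R^k\Z^n)$ modulo $R^{k+1}\Z^n$. Dividing by $e_\lambda^{(k+r+1)}$ and deleting the first $k$ factors gives \eqref{step} for $V=V(\lambda,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{suff}. Necessity follows from Theorem \ref{struct} and Lemma \ref{extract}.

By Lemma \ref{cosets}, $(M,D)$ is transversal as soon as $G\cap\cT$ is finite for every active $G$. In case (a), every active group is finite.

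In case (b), $\cT$ is the direct sum of its $p$-primary parts $\cT_p$ over the primes $p\mid\det M$. Each $\cT_p$ is infinite, because $\ker R^k\subset\T^n$ has order $|\det M|^k$. The $p$-torsion of $\cT$ is the generalized kernel of $R$ on $(\Z/p\Z)^n$, which has order $p$ since $p\nmid\chi'(0)$. So $\cT_p\cong\Z[1/p]/\Z$, and every infinite subgroup of $\cT$ contains some $\cT_p$. Suppose that an active $G$ contains $\cT_p$. Then the annihilator of $\cT_p$ in $\Z^n$ is nonzero and $M$-invariant. As $\chi$ is irreducible, it has finite index. Hence $\cT_p$ is finite, a contradiction.
\end{proof}

\begin{lemma}\label{first}
Let $(M,D)$ be primitive and transversal, and let $\Lambda$ be a spectrum. For arbitrarily large $j$ there are $\lambda\in\Lambda$ and $\lambda'\in\cN_j(\lambda)$ with $\lambda'-\lambda\in R^{j-1}\Z^n$. In particular, $m$ has a zero in $R^{-1}\Z^n$.
\end{lemma}

\begin{proof}
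Let $i$ be large. By \eqref{delay} and (N3), there is a least $k$ such that all pairs of $i$-neighbours in $\Lambda$ are congruent modulo $R^{i-k}\Z^n$, and $1\le k\le r_0$. Put $j=i-k+1$. If $k=1$ we are done. Otherwise choose $\gamma\in\cN_i(\lambda)$ such that $y=R^{-j}(\gamma-\lambda)\notin\Z^n$. Since $Ry\in\Z^n$, primitivity gives $v(y)\ne\one$. By Lemma \ref{exch} there is $\lambda'\in\cN_i(\gamma)\cap\cN_j(\lambda)$. Both $\lambda$ and $\lambda'$ are congruent to $\gamma$ modulo $R^{j-1}\Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adm}]
In view of Theorem \ref{DHL}, we assume that $\Lambda$ is a spectrum and prove admissibility.

(i) Write $N=p$ and $|\det M|=p^s\Delta'$ with $p\nmid\Delta'$. By Lemma \ref{first}, $m(z)=0$ for some $z\in R^{-1}\Z^n$. Write $e^{2\pi i\ip dz}=\zeta_d\zeta_d'$ with $\zeta_d^{p^s}=(\zeta'_d)^{\Delta'}=1$. By the theorem of Lam and Leung \cite{LL}, the number of terms in a vanishing sum of $\Delta'$-th roots of unity is a sum of prime divisors of $\Delta'$. Hence $\sum_d\zeta'_d\ne0$. So $s\ge1$, and one of the numbers $c_\zeta=\sum_{\zeta_d=\zeta}\zeta'_d$ is nonzero.

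Now $\sum_\zeta c_\zeta\zeta=0$, and the cyclotomic polynomial $\Phi_{p^s}$ is irreducible over $\Q(e^{2\pi i/\Delta'})$. Therefore $c_\zeta$ is constant on cosets of the group of $p$-th roots of unity. There are only $p$ digits, so the numbers $e^{2\pi i\ip dz}$ form a regular $p$-gon. Thus $L=\{0,Rz,\dots,(p-1)Rz\}$ gives a Hadamard triple.

(ii) Suppose that $\lambda+R^kl$ and $\lambda+R^kl'$ belong to $\Lambda$, where $l,l'\in\Z^n$ are incongruent modulo $R\Z^n$. Then $m(R^{-j}(l-l'))=0$ for some $j\ge1$, and the hypothesis forces $j=1$. If $(M,D)$ is not admissible, the part of $\Lambda$ in a coset of $R^k\Z^n$ therefore meets at most $N-1$ cosets of $R^{k+1}\Z^n$. By Theorem \ref{struct}, $\Lambda$ meets only $O((N-1)^k)$ cosets of $R^k\Z^n$, contrary to \eqref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pp}]
Since $M$ is expansive, every nonconstant monic integer factor of $\chi$ has constant term divisible by $p$. As $p\nmid\chi'(0)$, the polynomial $\chi$ is irreducible. By the proof of Theorem \ref{main}, the pair is transversal and $\cT\cong\Z[1/p]/\Z$. The values of $m$ at the elements of $\cT$ of a given order are Galois conjugate, so they vanish together. Take $z\in\cT$ of large order $p^t$ and write $\ip dz\equiv b_d/p^t\pmod 1$ with $b_d\ge0$. Then $\sum_dX^{b_d}$ is divisible by $\Phi_{p^s}(X)$ for all $s\in S$. Evaluating at $X=1$ gives $p^{\#S}\mid N$.

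The kernel of $R$ on $\cT$ has order $p^a$. So for each nonzero $\xi\in\bigcup_kR^{-k}\Z^n$ there is an integer $\nu(\xi)$ such that $R^{-j}\xi$ has order $p^{\max(0,aj-\nu(\xi))}$ in $\cT$ for every $j\in\Z$. The function $\nu$ takes every integer value, is unchanged by integer multipliers prime to $p$, and satisfies the ultrametric inequality. Moreover,
\begin{equation}\label{val}
\xi\in R^k\Z^n\iff\nu(\xi)\ge ak,\qquad m(R^{-j}\xi)=0\iff aj-\nu(\xi)\in S.
\end{equation}

Let $\Lambda$ be a spectrum, and let $b$ be the number of residues of $S$ modulo $a$. On differences of points of $\Lambda$ in one coset of $\Z^n$, the function $\nu$ takes at most $bk$ values in $[0,ak)$. The groups $\{\nu\ge t\}\cup\{0\}$ form a chain with quotients of order $p$, so these points meet at most $p^{bk}$ cosets of $R^k\Z^n$. Theorem \ref{struct} and \eqref{span} give $N^k=O(p^{bk})$. Hence $N\le p^b\le p^{\#S}\le N$, which proves necessity.

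Conversely, suppose that the two conditions hold. The integers $aj-s$ ($j\ge1$, $s\in S$) are then distinct. Choose $\xi_{j,s}$ with $\nu(\xi_{j,s})=aj-s$, and let $\Lambda$ consist of the finite sums $\sum c_{j,s}\xi_{j,s}$ with $c_{j,s}\in\{0,\dots,p-1\}$. All but finitely many $\xi_{j,s}$ lie in $\Z^n$. The difference $\xi$ of two distinct sums has $\nu(\xi)=aj-s$ for some $(j,s)$ at which their coefficients differ, and then $m(R^{-j}\xi)=0$. By \eqref{val}, condition \eqref{delay} holds with $r=\max S$. The $N^k$ sums that use only $j\le k$ give an orthonormal basis of $\cH_k$, so \eqref{span} holds. Lemma \ref{extract} and Theorem \ref{suff} show that $\mu$ is spectral.
\end{proof}

We finish with two examples. In the first, positive memory is needed.

\begin{ex}
Let $M=\begin{pmatrix}0&-27\\1&-1\end{pmatrix}$ and $D=\{0,1,2\}\times\{0,b,2b\}$, where $b=3^tb'$ and $3\nmid b'$. Then $(M,D)$ is never admissible, and $\mu_{M,D}$ is spectral if and only if $3\nmid t$.
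\end{ex}

\begin{proof}
The pair is primitive and $\chi(X)=X^2+X+27$. The kernel of $R$ is generated by $(\frac1{27},0)$, so the first coordinate is injective on $\cT$. The second coordinate of $z$ is the first coordinate of $Rz$. It follows that $S=\{1,t+4\}$, and Theorem \ref{pp} applies with $a=3$. The mask has only two zeros in $\ker R$, which rules out admissibility.
\end{proof}

In the second example, the zero set of the mask is a curve.

\begin{ex}
Let $D=\{(0,0),(\pm1,0),(0,\pm1)\}$, and let $M\in M_2(\Z)$ be any expansive matrix. Then $\mu_{M,D}$ is spectral if and only if $M^*(1,2)^t\in5\Z^2$ or $M^*(1,-2)^t\in5\Z^2$.
\end{ex}

\begin{proof}
Every nonzero linear form has a singleton level set on $D$, so condition (a) holds. Five roots of unity with sum zero form a regular pentagon, or an equilateral triangle and an antipodal pair \cite{PR}. So the torsion points of $\cZ$ are the nonzero multiples of $\frac15(1,\pm2)$ and, up to exchanging coordinates, the points $(\frac12,\pm\frac16)$ and $(\pm\frac14,\pm\frac13)$. The points of the second kind have order prime to $5$ and have $2$-primary parts $(\frac12,\frac12)$, $(\pm\frac14,0)$ or $(0,\pm\frac14)$. No three of these parts have sum zero. Hence three torsion zeros with sum zero are all of the first kind.

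Let $\Lambda$ be a spectrum, and take $\lambda,\lambda'$ from Lemma \ref{first} with $j>r$. Replace the $j$-th factors of $e_\lambda$ and $e_{\lambda'}$ by one unit vector orthogonal to both of these factors. The two resulting vectors are not orthogonal, so by (N1) the points $\lambda$ and $\lambda'$ have a common $j$-neighbour. By \eqref{delay}, the three points are congruent modulo $\Z^2$. Therefore the zero $R^{-j}(\lambda'-\lambda)\in R^{-1}\Z^2$ is of the first kind, and this is the stated condition. Conversely, if $l=\frac15R(1,\pm2)^t\in\Z^2$, then $\{0,l,\dots,4l\}$ gives a Hadamard triple.
\end{proof}

\begin{re}
If $\cZ$ has only $\kappa<\infty$ points in $\T^n$, then \eqref{bound} bounds the memory by $\max\{r_0,n(\kappa+1)\}$. For a general transversal pair, our proof gives no bound in terms of $(M,D)$. Also, transversality cannot be dropped from Theorem \ref{struct}. For $M=2I$ and $D=\{0,1\}^2$, the set $\{(k,l+\theta_k):k,l\in\Z\}$ is a spectrum for arbitrary real numbers $\theta_k$.
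\end{re}

Our results thus leave the following part of {\bf (Qu 1)} open.

\medskip
{\bf (Qu 2):} Can the memory be bounded effectively for every transversal pair? What should replace Hadamard systems for pairs that are not transversal?

\end{document}
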